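\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, enumitem}
\usepackage[colorlinks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}[theorem]

\newcommand{\ba}{\backslash}
\newcommand{\mbb}[1]{\ensuremath{\mathbb{#1}}}
\newcommand{\mcal}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\pos}[2]{\langle #1,#2\rangle}

\title{Excluded minors at bounded distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \mcal{M} be the class of matroids representable over a fixed infinite field, the class of gammoids, or the class of matroids algebraic over a fixed field.
We prove that every member of \mcal{M} can be obtained from an excluded minor for \mcal{M} by removing $47$ elements.
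We deduce that the $(n+53)$-element excluded minors outnumber the $n$-element members by a factor that tends to infinity.
Mayhew, Newman, and Whittle conjectured this for infinite fields and for gammoids, with $n$ in place of $n+53$, so both conjectures hold up to a constant shift.
We disprove their other two conjectures on fractal classes.
In particular, we construct a strongly fractal class that is well-quasi-ordered.
\end{abstract}

\maketitle

\section{Introduction}

Mayhew, Newman, and Whittle \cite{MNW09} settled a conjecture of Geelen by showing that, when \mbb{F} is an infinite field, each \mbb{F}-representable matroid is a minor of some excluded minor for \mbb{F}-representability.
The same statement was later proved for gammoids by Mayhew \cite{May16}, and for algebraic matroids and several other classes by Mat\'{u}\v{s} \cite{Mat18}.
Campbell and Geelen \cite{CG18} showed that, for the real numbers, the excluded minor can be chosen to be complex-representable.
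So the boundary of each of these classes can be reached from any of its members.
In this article we show that it can be reached in a bounded number of steps.

\begin{definition}
A non-empty class of matroids is \emph{natural} if it is closed under isomorphism, minors, adding coloops, and principal extensions.
\end{definition}

These are the classes studied in \cite{Mat18}.
The name comes from \cite{CG18}, where closure under direct sums is also required.
The matroids representable over an infinite field form a natural class, as do the matroids algebraic over a field, and the gammoids form the smallest natural class \cite[Section 2 and Theorem 3.3]{CG18}.
Gammoids are real-representable, and representable matroids are algebraic, so our main theorem applies to all of these classes.

\begin{theorem}
\label{distance}
Let \mcal{M} be a natural class of algebraic matroids, and let $N$ be in \mcal{M}.
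For every $n\geq |E(N)|+47$, there is an $n$-element excluded minor for \mcal{M} that has an $N$-minor.
\end{theorem}

For example, every configuration of points in the real plane is a minor of an excluded minor for real-representability whose rank is bounded by an absolute constant.
We have not tried to optimise the number $47$.

The constructions in \cite{CG18,May16,MNW09} start by embedding $N$ in a matroid whose ground set is the union of two disjoint bases.
If $N$ already has this form, then the construction of Campbell and Geelen adds only a bounded number of elements, and this is the closest earlier result.
In general the embedding costs at least $|r(N)-r^{*}(N)|$ elements, so Theorem~\ref{distance} needs a different method.

Our motivation comes from counting.
For a minor-closed class \mcal{M}, let $m_{n}$ and $x_{n}$ be the numbers of $n$-element members and $n$-element excluded minors, both up to isomorphism.
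Set $\Gamma_{\mcal{M}}(n)=x_{n}/(m_{n}+x_{n})$.
Following Mayhew, Newman, and Whittle \cite{MNW19}, we call \mcal{M} \emph{strongly fractal} if $\Gamma_{\mcal{M}}(n)$ tends to one, and \emph{weakly fractal} if it does so along a subsequence.
There are four conjectures in \cite{MNW19}.
The first two say that the matroids representable over any infinite field are strongly fractal, and that the gammoids are too.
Equivalently, $x_{n}/m_{n}$ tends to infinity for these classes.
We prove both up to a constant shift in the size of the ground set.

\begin{theorem}
\label{shift}
Let \mcal{M} be a natural class of algebraic matroids.
Then $x_{n+53}/m_{n}$ is at least $\Omega(n^{10})$.
If every member of \mcal{M} is representable, then for each $\varepsilon>0$, the inequality $x_{n}\geq m_{n}^{1-\varepsilon}$ holds for all but $O(\log t)$ of the positive integers $n\leq t$.
\end{theorem}

This falls short of the two conjectures as stated.
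The ratio $m_{n+53}/m_{n}$ grows much faster than $n^{10}$, and our argument does not remove the shift.
On the other hand, it needs no information about the typical member of \mcal{M}, and it applies to every infinite field, including the rationals.

The remaining conjectures concern arbitrary minor-closed classes, and we show that both are false.
One of them asserts that a weakly fractal class must contain an infinite antichain \cite[Conjecture 1.7]{MNW19}.

\begin{theorem}
\label{wqo}
There is a strongly fractal class of sparse paving matroids that contains no infinite antichain.
\end{theorem}

The other asserts that if \mcal{M} is weakly fractal, then $\Gamma_{\mcal{M}}(n)$ tends to one along an arithmetic progression \cite[Conjecture 1.6]{MNW19}.
We refute this by applying the next result to the powers of two.

\begin{theorem}
\label{anyset}
Let $S$ be an infinite set of positive integers.
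There is a minor-closed class \mcal{M} such that $\Gamma_{\mcal{M}}(n)$ tends to one along $S$, and $\Gamma_{\mcal{M}}(n)=0$ for every $n\notin S$.
\end{theorem}

To prove Theorem~\ref{distance}, we attach a bounded number of elements to $N$ and use them to create a long cyclic sequence of circuit-hyperplanes, which we call a ring.
Certain members of the ring are called links.
Relaxing one link gives a non-algebraic matroid, but relaxing two links, or none, gives a member of \mcal{M}.
Since every element lies in one link and avoids another, the non-algebraic matroid is an excluded minor.
The cyclic obstruction is the one found by Bernstein and Walsh \cite{BW23} in their generalised V\'{a}mos matroids.
Our contribution is a ring that involves every element of an arbitrary matroid, stays within bounded distance of one basis, and can be built inside the class of gammoids.

Undefined matroid terms can be found in \cite{Oxl11}.
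We often write $e$ for $\{e\}$.
Two equicardinal sets, $Z$ and $Z'$, are \emph{adjacent} if $|Z-Z'|=1$.
A \emph{non-basis} of a rank-$r$ matroid is a dependent $r$-element set.
A non-basis is a circuit-hyperplane exactly when all the adjacent sets are bases, and a matroid is \emph{sparse paving} if all its non-bases are circuit-hyperplanes.
Relaxing a circuit-hyperplane changes the rank of that set, and of no other.
If $\Phi$ is a matrix, then $\Phi[I,J]$ is the submatrix with rows $I$ and columns $J$.
The empty matrix is non-singular.

\section{Natural classes}

Let $F$ be a subset of $E(M)$.
The \emph{principal extension} of $M$ by $e$ on $F$ is the extension in which
\begin{equation}
\label{principal}
r(Z\cup e)=\min\{r(Z)+1,\ r(Z\cup F)\}
\end{equation}
for every $Z\subseteq E(M)$.
If $F$ is empty, then $e$ is a loop.
Otherwise the right side of \eqref{principal} is the maximum of $r(Z\cup f)$ over $f\in F$.
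The \emph{principal coextension} of $M$ by $e$ on $F$ is the dual of the principal extension of $M^{*}$.
Its bases are the sets $B\cup f$, where $B$ is a basis of $M$ and $f$ is in $(F-B)\cup e$.
We obtain the \emph{free} extension and coextension by taking $F=E(M)$.

\begin{proposition}
\label{closure}
A natural class is closed under principal coextensions, and under direct sums with gammoids.
\end{proposition}

\begin{proof}
Add a coloop $e$ to $M$.
For each $f\in F$ in turn, make a principal extension on $\{e,f\}$, delete $f$, and give the name $f$ to the new element.
The rank of a set $Z$ is now the greatest rank, in $M\oplus U_{1,1}$, of a set obtained by substituting $e$ for some (possibly none) of the elements in $Z\cap F$.
Hence the bases are those of the principal coextension on $F$.

Any gammoid $Q$ can be built from the empty matroid by adding coloops, making principal extensions, and taking minors \cite[Theorem 3.3]{CG18}.
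If we start from $M$ instead, the same operations produce $M\oplus Q$.
\end{proof}

We will work with matroids that have a distinguished basis, $R$.
The elements of $R$ are \emph{rows}, and the other elements are \emph{columns}.
If $I$ is a set of rows and $J$ is a set of columns, then $\pos{I}{J}$ denotes $(R-I)\cup J$.
Note that
\begin{equation}
\label{difference}
|\pos{I}{J}-\pos{I'}{J'}|=|I'-I|+|J-J'|.
\end{equation}
A \emph{pair} is an ordered pair $(I,J)$ with $|I|=|J|$, and this number is its \emph{order}.
The pair is \emph{linked} if $\pos{I}{J}$ is a basis.
Two pairs are adjacent if the corresponding sets are.
Duality interchanges rows and columns, and preserves linked pairs.
If the matroid is represented by an identity matrix on $R$ followed by the matrix $\Phi$, then we simply say that $\Phi$ represents it.
In this case $(I,J)$ is linked if and only if $\Phi[I,J]$ is non-singular.

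\begin{proposition}
\label{blur}
Let $N$ be a member of a natural class \mcal{M}.
There is a matroid $N'\in\mcal{M}$ with an $N$-minor, rank $r(N)+11$, and corank $r^{*}(N)+11$, that has a basis relative to which every pair of order at most $11$ is linked.
\end{proposition}

\begin{proof}
Let $B$ be a basis of $N$, and obtain $N_{1}$ from $N$ by $11$ free coextensions.
The union of $B$ with any $11$ other elements is a basis of $N_{1}$.
Obtain $N'$ by freely extending $N_{1}$ by a set $A$ of $11$ elements, and distinguish the basis $B\cup A$.
If $Z$ has size $r(N')$ and has at most $11$ elements outside $B\cup A$, then $Z-A$ is independent in $N_{1}$.
Therefore $Z$ is a basis of $N'$.
\end{proof}

The next operation is the matroid analogue of adding two matrices.
It comes from Schrijver's theory of linking systems \cite{Sch79}.

\begin{proposition}
\label{sum}
Let $Q$ be a gammoid with rows $R$ and columns $K$.
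Let $N$ be a member of a natural class \mcal{M}, with rows $R_{1}\subseteq R$ and columns $K_{1}\subseteq K$.
There is a matroid $N*Q\in\mcal{M}$, with rows $R$ and columns $K$, in which $(I,J)$ is linked if and only if there are sets $S\subseteq I\cap R_{1}$ and $T\subseteq J\cap K_{1}$ such that $(S,T)$ is linked in $N$ and $(I-S,J-T)$ is linked in $Q$.
\end{proposition}

\begin{proof}
Take the direct sum of disjoint copies of $N$ and $Q$.
For each $e\in K_{1}$, make a principal extension by $e$ on its two copies, and delete these copies.
A pair involving $e$ is linked after this step if and only if we can obtain a linked pair by replacing $e$ with one of its copies.
Other pairs are unaffected.
Now perform the dual operation for each element of $R_{1}$.
The resulting matroid has the required linked pairs, and it is in \mcal{M} by Proposition~\ref{closure}.
\end{proof}

\begin{definition}
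Let $(R_{0},R_{1})$ be a partition of $R$, where $|R_{0}|=11$, and let $(K_{0},K_{1})$ be a partition of $K$.
A pair $(I,J)$ is \emph{marginal} if $I\subseteq R_{0}$ or $J\subseteq K_{0}$.
In this case we also call the set $\pos{I}{J}$ marginal.
A \emph{border} is a gammoid with rows $R$ and columns $K$ such that:
\begin{enumerate}[label=\textup{(B\arabic*)}]
\item no pair $(\{i\},\{j\})$ with $i\in R_{1}$ and $j\in K_{1}$ is linked, and
\item of any two adjacent marginal pairs, at least one is linked.
\end{enumerate}
\end{definition}

The next lemma shows that changing the border affects only the marginal bases of the sum.

\begin{lemma}
\label{border}
Let $Q$ be a border.
Let $N$ be a matroid with rows $R_{1}$ and columns $K_{1}$ in which every pair of order at most $11$ is linked.
Then:
\begin{enumerate}[label=\textup{(\roman*)}]
\item a marginal pair is linked in $N*Q$ if and only if it is linked in $Q$,
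\item a non-marginal pair $(I,J)$ is linked in $N*Q$ if and only if $N$ has a linked pair $(S,T)$ with $S\subseteq I$, $T\subseteq J$, and $|S|\geq |I\cap R_{1}|-|J\cap K_{0}|$,
\item a non-marginal pair that is adjacent to a marginal pair is linked in $N*Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) holds because the sets $S$ and $T$ in Proposition~\ref{sum} must be empty.
Let $\Phi$ be a real matrix that represents $Q$.
Then $\Phi[R_{1},K_{1}]$ is zero, by (B1).
Let $(I,J)$ be a non-marginal pair, and write $I_{h}=I\cap R_{h}$ and $J_{h}=J\cap K_{h}$ for $h\in\{0,1\}$.
Thus $I_{1}$ and $J_{1}$ are non-empty.
Set
\[
d=|I_{1}|-|J_{0}|=|J_{1}|-|I_{0}|.
\]
If $S\subseteq I_{1}$, $T\subseteq J_{1}$, and $\Phi[I-S,J-T]$ is non-singular, then $|I_{1}-S|\leq |J_{0}|$.
This proves that the condition in (ii) is necessary.
Now we assume that the condition holds, and we find a linked pair $(S,T)$ of $N$ such that $\Phi[I-S,J-T]$ is non-singular.

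First assume that $d\geq 1$.
By basis exchange with $R_{1}$, we can take $(S,T)$ to have order exactly $d$.
Let $j$ be in $J_{1}-T$.
The set $(R_{1}-S)\cup j$ is independent in $N$, since $S$ is non-empty and pairs of order one are linked.
So the fundamental circuit of $j$ with respect to $(R_{1}-S)\cup T$ contains some $j'\in T$, and $(S,(T-j')\cup j)$ is linked in $N$.
Dually, any element of $I_{1}-S$ can be exchanged into $S$.

If $S=I_{1}$, then $(I_{1}-S,J_{0})$ is the empty pair, which is linked in $Q$.
Otherwise the previous paragraph gives two choices for $S$, and the two marginal pairs $(I_{1}-S,J_{0})$ are adjacent.
So by (B2) we can choose $S$ such that $\Phi[I_{1}-S,J_{0}]$ is non-singular.
With $S$ fixed, we similarly choose $T$ such that $\Phi[I_{0},J_{1}-T]$ is non-singular.
Now $\Phi[I-S,J-T]$ is block triangular with these two diagonal blocks, so it is non-singular.

Next assume that $d\leq 0$.
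Then $|J_{1}|\leq |I_{0}|\leq 11$, so every pair $(S,T)$ with $S\subseteq I_{1}$ and $T\subseteq J_{1}$ is linked in $N$.
If $|I_{1}|<|J_{1}|$, then we let $S=I_{1}$.
There are two adjacent choices for $T$, and they give adjacent marginal pairs $(I_{0},J-T)$, so we are done by (B2).
The case that $|I_{1}|>|J_{1}|$ is symmetric.

Hence we assume that $|I_{1}|=|J_{1}|$, so $|I_{0}|=|J_{0}|\geq 1$.
If $\Phi[I_{0},J_{0}]$ is non-singular, then we take $(S,T)=(I_{1},J_{1})$.
Otherwise choose $i\in I_{1}$ and $j\in J_{1}$.
By (B2), $\Phi[I_{0},J_{0}\cup j]$ has independent rows, and $\Phi[I_{0}\cup i,J_{0}]$ has independent columns.
The first fact shows that $\Phi[I_{0},j]$ is not in the column space of $\Phi[I_{0},J_{0}]$, so any vector in the kernel of $\Phi[I_{0}\cup i,J_{0}\cup j]$ vanishes at $j$.
The second fact shows that this vector is zero.
So we can take $(S,T)=(I_{1}-i,J_{1}-j)$, and (ii) is proved.

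Finally, if $(I,J)$ is adjacent to a marginal pair, then $|I_{1}|=1$ or $|J_{1}|=1$, so $d\leq 1$.
As pairs of order one are linked in $N$, (iii) follows from (ii).
\end{proof}

\section{Rings of circuit-hyperplanes}

We build our borders one element at a time.
We use two auxiliary elements, $t$ and $t'$, which are deleted at the end of the construction.

\begin{definition}
Let $P$ be a rank-$r$ matroid on $W\cup\{t,t'\}$, where $t,t'\notin W$.
A \emph{system} is a collection \mcal{S} of subsets of $W$, each of which is assigned a \emph{tip} in $\{t,t'\}$, and has size $r-2$ or $r$.
Sets of size $r-2$ are \emph{low}, and sets of size $r$ are \emph{high}.
We write $S^{+}$ for the union of $S$ with its tip.
We say that $P$ \emph{realises} \mcal{S} if, for all $Z\subseteq E(P)$,
\begin{equation}
\label{realise}
r_{P}(Z)=\min\{|Z|,\ r,\ r-2+|Z-L^{+}|,\ r-1+|Z-H^{+}|\},
\end{equation}
where $L$ ranges over the low sets of \mcal{S} and $H$ ranges over the high sets.
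\end{definition}

\begin{lemma}
\label{extend}
Assume that $P$ realises \mcal{S}, and let $b$ be a new element.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The free extension of $P$ by $b$ realises \mcal{S}.
\item Let $L$ be an $(r-2)$-element subset of $W\cup b$ that contains $b$, and give it the tip $\tau$.
Assume that $|L-S|\geq 2$ for all $S\in\mcal{S}$.
Enlarge \mcal{S} by adding $L$, and by adding $L\cup L'$, with tip $\tau$, whenever $L'$ is a low set with tip $\tau$ and $|L-L'|=2$.
Then the principal extension of $P$ by $b$ on $L^{+}-b$ realises the enlarged system.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (i) is immediate from \eqref{principal}.
To prove (ii), let $F=L^{+}-b$, so that $|F|=r-2$, and let $Z$ be a subset of $E(P)$.
We evaluate $r_{P}(Z\cup F)$ using \eqref{realise}.
The first term is
\[
|Z\cup F|=r-2+|(Z\cup b)-L^{+}|.
\]
If $H$ is high, then $F\nsubseteq H^{+}$, so the term for $H$ is at least $r$.
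If $L'$ is low, then $|F-(L')^{+}|\geq 1$, with equality exactly when $L'$ has tip $\tau$ and $|L-L'|=2$.
When equality holds, the term for $L'$ is $r-1+|(Z\cup b)-(L\cup L')^{+}|$, and otherwise it is at least $r$.

So $r_{P}(Z\cup F)$ is the minimum of $r$ and the terms that the new sets contribute to \eqref{realise} for $Z\cup b$.
Also, $r_{P}(Z)+1$ is the minimum of $|Z\cup b|$, $r+1$, and the terms that the old sets contribute for $Z\cup b$.
By \eqref{principal}, the formula is correct for $Z\cup b$.
Each new set contains $b$, so it contributes the same term for $Z$ as for $Z\cup b$, and this term is at least $r_{P}(Z)$.
Hence the formula remains correct for $Z$.
\end{proof}

By substituting \eqref{realise} into $r^{*}(Z)=|Z|+r_{P}(E(P)-Z)-r$, we see that $P^{*}$ realises the system in which every $S\in\mcal{S}$ is replaced by $W-S$, with the opposite tip.
Low sets become high, and high sets become low.
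So the next result is the dual of Lemma~\ref{extend}.

\begin{lemma}
\label{coextend}
Assume that $P$ realises \mcal{S}, and let $b$ be a new element.
Obtain $\mcal{S}'$ by adding $b$ to every set in \mcal{S}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The free coextension of $P$ by $b$ realises $\mcal{S}'$.
\item Let $H$ be an $(r+1)$-element subset of $W$, and give it the tip $\tau$.
Assume that $|S-H|\geq 2$ for all $S\in\mcal{S}'$.
Enlarge $\mcal{S}'$ by adding $H$, and by adding $H\cap H'$, with tip $\tau$, whenever $H'$ is a high set with tip $\tau$ and $|H'-H|=2$.
Then the principal coextension of $P$ by $b$ on $E(P)-H^{+}$ realises the enlarged system.
\end{enumerate}
\end{lemma}

Now we define the ring.
Its first half runs through all the columns while using a fixed set of five rows.
Its second half runs through all the rows while using a bounded number of columns.

\begin{definition}
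\label{ring}
Let $p\geq 4$, $s\geq 8$, and $\ell\in\{5,6\}$ be integers, and set $q=s+\ell$.
Let
\[
R=\{a_{i}\colon i\in\mbb{Z}_{s}\}\cup\{b_{j}\colon j\in\mbb{Z}_{q}\}
\quad\text{and}\quad
K=\{0,1,\ldots,2p+2\}\cup\{x,y\}.
\]
Write $A_{u}=\{a_{u},a_{u+1},a_{u+2},a_{u+3}\}$, and define
\begin{align*}
C_{i}&=\pos{A_{0}\cup b_{0}}{\{2i,2i+1,2i+2\}}&&(0\leq i\leq p),\\
X_{i}&=C_{i-1}\cup C_{i}&&(1\leq i\leq p).
\end{align*}
Let $c_{0},\ldots,c_{\ell+4}$ be the sequence of distinct columns
\[
2p-2,\ 2p-1,\ 2p,\ 2p+1,\ 2p+2,\ 5,\ 0,\ 1,\ 2,\ 3,\ 4,
\]
where the column $5$ is omitted if $\ell=5$.
Write $B_{v}=\{c_{v},\ldots,c_{v+4}\}$.
For $0\leq j\leq q$, let $v(j)=\min\{\max\{j-4,0\},\ell\}$ and $u(j)=j-v(j)$.
Define
\begin{align*}
Y_{j}&=\pos{A_{u(j)}\cup b_{j}}{B_{v(j)}}&&(0\leq j\leq q),\\
D_{j}&=Y_{j-1}\cap Y_{j}&&(1\leq j\leq q).
\end{align*}
Note that $Y_{0}=X_{p}$ and $Y_{q}=X_{1}$.
The \emph{ring} is the collection \mcal{Z} of all the sets $X_{i}$, $Y_{j}$, $C_{i}\cup\{x,y\}$, and $D_{j}\cup\{x,y\}$.
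The \emph{links} are the sets
\[
X_{2},\ldots,X_{p-1}\quad\text{and}\quad D_{1}\cup\{x,y\},\ldots,D_{q}\cup\{x,y\}.
\]
Finally, let
\begin{align*}
R_{0}&=A_{0}\cup\{b_{q-3},b_{q-2},b_{q-1},b_{0},b_{1},b_{2},b_{3}\},\\
K_{0}&=\{0,\ldots,5\}\cup\{2p-2,\ldots,2p+2\}\cup\{x,y\},
\end{align*}
and set $R_{1}=R-R_{0}$ and $K_{1}=K-K_{0}$.
\end{definition}

Thus $|R_{0}|=11$, $|K_{0}|=13$, $|R_{1}|=2s+\ell-11$, and $|K_{1}|=2p-8$.
As $j$ increases, $u(j)$ first climbs from $0$ to $4$, then $v(j)$ climbs from $0$ to $\ell$, and then $u(j)$ climbs from $4$ to $s$.

\begin{proposition}
\label{spacing}
Assume that $0<j<q$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $0\leq k\leq q$ and $k\ne j$, then $|Y_{k}-Y_{j}|\geq 2$, with equality if and only if $|j-k|=1$.
\item If $1<i<p$, then $|X_{i}-Y_{j}|\geq 3$.
\item If $0\leq i\leq p$, then $|C_{i}-Y_{j}|\geq 2$.
\item If $1\leq k<j$, then $|D_{k}-Y_{j}|\geq 2$.
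\end{enumerate}
\end{proposition}

\begin{proof}
We use \eqref{difference} throughout.
In each case $b_{j}$ belongs to the difference.
For (i), we have
\[
|Y_{k}-Y_{j}|=1+|A_{u(j)}-A_{u(k)}|+|B_{v(k)}-B_{v(j)}|.
\]
Let $\alpha=|u(j)-u(k)|$ and $\beta=|v(j)-v(k)|$, so that $\alpha+\beta=|j-k|$.
The last term is $\min\{\beta,5\}$, so we are done if $\beta\geq 2$.
Otherwise $u(j)$ and $u(k)$ are both at most $4$, or both at least $4$.
Then $\alpha\leq s-4$, so the middle term is $\min\{\alpha,4\}$, and (i) follows.

If $v(j)$ is $0$ or $\ell$, and $1<i<p$, then $X_{i}$ contains two columns that are not in $B_{v(j)}$.
For other values of $v(j)$ we have $u(j)=4$, and $A_{4}$ is disjoint from $A_{0}$.
This proves (ii).
Statement (iii) holds because $0<u(j)<s$, so that $A_{u(j)}\ne A_{0}$.

For (iv), first assume that $u(j)>u(k)$.
The set $A_{u(k-1)}\cup A_{u(k)}$ is a cyclic interval of at most five rows, and it contains no $A_{u}$ other than these two.
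As $0\leq u(k-1)\leq u(k)<u(j)<s$, some row of $A_{u(j)}$ lies outside this interval, and this row is in $D_{k}-Y_{j}$.
If $u(j)=u(k)$, then $v(j)>v(k)$.
In this case $c_{v(k)}$ is in $B_{v(k-1)}\cap B_{v(k)}$ but not in $B_{v(j)}$, so it is in $D_{k}-Y_{j}$.
\end{proof}

It follows that every set in \mcal{Z} has size $|R|$.
All of these sets are marginal.

\begin{proposition}
\label{cover}
Every element of $R\cup K$ is contained in some link, and is avoided by some link.
\end{proposition}

\begin{proof}
The elements $x$ and $y$ are in $D_{1}\cup\{x,y\}$ and are not in $X_{2}$.
Each row is avoided by some $Y_{j}$, and hence by some $D_{j}$.
The rows in $A_{0}\cup b_{0}$ are in $D_{5}$, and the other rows are in $X_{2}$.
The links $X_{2},\ldots,X_{p-1}$ cover the columns $2,\ldots,2p$.
The columns in $D_{1}$ are $2p-2,\ldots,2p+2$, and the columns in $D_{q}$ are $0,\ldots,4$.
So $D_{1}$ and $D_{q}$ cover the remaining columns, and no column is in both.
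\end{proof}

\begin{lemma}
\label{gammoid}
Let \mcal{A} be either the empty set or a set of two links.
There is a border, $Q_{\mcal{A}}$, whose marginal non-bases are exactly the members of $\mcal{Z}-\mcal{A}$.
\end{lemma}

\begin{proof}
Consider the cyclic sequence $C_{1},\ldots,C_{p-1},Y_{1},\ldots,Y_{q-1}$.
The links, in the order in which they were listed, correspond to the gaps in this sequence, starting with the gap between $C_{1}$ and $C_{2}$.
Since $|\mcal{A}|$ is even, we can assign tips to the terms so that the tip changes exactly at the gaps corresponding to \mcal{A}.
Give $C_{0}$ the same tip as $C_{1}$, and give $C_{p}$ the same tip as $C_{p-1}$.

We start with the rank-five uniform matroid whose rows are $A_{0}\cup b_{0}$ and whose columns are $t$, $t'$, and $0,2,\ldots,2p+2$.
It realises the empty system.
We perform the following steps, always interpreting $\pos{I}{J}$ relative to the current set of rows.
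This convention adds each new row to all the earlier sets, and it does not affect \eqref{difference}.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $i=0,\ldots,p$, apply Lemma~\ref{extend}(ii) with $b=2i+1$ and $L=C_{i}$.
\item Freely coextend by $a_{4},\ldots,a_{s-1}$.
\item For $j=1,\ldots,q-1$, apply Lemma~\ref{coextend}(ii) with $b=b_{j}$ and $H=Y_{j}$.
\item Make principal extensions by $x$ and $y$ on $\{t,t'\}$, and delete $t$ and $t'$.
\end{enumerate}

Step (a) is valid because $2i+1$ and $2i+2$ are in no earlier set.
The only earlier low set $L'$ with $|C_{i}-L'|=2$ is $C_{i-1}$.
So (a) produces the sets $C_{i}$, along with those $X_{i}$ that are not in \mcal{A}.
In particular it produces $Y_{q}=X_{1}$ with the tip of $C_{1}$, and $Y_{0}=X_{p}$ with the tip of $C_{p-1}$.
By Proposition~\ref{spacing}, step (c) is valid, and it produces the sets $Y_{j}$, along with those $D_{j}$ for which $D_{j}\cup\{x,y\}$ is not in \mcal{A}.
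Let $P$ be the matroid obtained after (c), let $r=|R|$ be its rank, and let $Q'$ be the matroid obtained after (d).

\begin{claim}
\label{paving}
$Q'$ is sparse paving, and its non-bases are the members of $\mcal{Z}-\mcal{A}$.
\end{claim}

\begin{proof}
Let $Z$ be a subset of $W=(R\cup K)-\{x,y\}$, and write $\rho(Z)$ for $r_{P}(Z\cup\{t,t'\})$.
Since each set in the system has only one tip, \eqref{realise} gives
\begin{align*}
r_{P}(Z)&=\min\{|Z|,\ r,\ r-2+|Z-L|,\ r-1+|Z-H|\},\\
\rho(Z)&=\min\{|Z|+2,\ r,\ r-1+|Z-L|\}.
\end{align*}
In $Q'$, the rank of $Z$ is $r_{P}(Z)$, the rank of $Z\cup\{x,y\}$ is $\rho(Z)$, and the rank of $Z\cup x$ or $Z\cup y$ is $\min\{r_{P}(Z)+1,\rho(Z)\}$.
Low sets have size $r-2$ and high sets have size $r$.
Hence $r_{P}(Z)=\min\{|Z|,r\}$ unless $Z$ is a high set of the system, and $\rho(Z)=\min\{|Z|+2,r\}$ unless $Z$ is a low set of the system.
In each exceptional case the value is $r-1$.
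It follows that the rank function of $Q'$ agrees with that of the uniform matroid, except on the sets $H$ and $L\cup\{x,y\}$, which have size $r$ and rank $r-1$.
\end{proof}

It remains to arrange (B1).
We represent $Q'$ by a matrix $\Phi'$ whose entries are polynomials in indeterminates.
The initial matrix has a different indeterminate in each position.
A principal extension on a set of columns appends a linear combination of those columns, with new indeterminates as coefficients.
Dually, a principal coextension on $I\cup J$, where $I$ is a set of rows and $J$ is a set of columns, appends such a combination of the rows in $I$, with a further new indeterminate added in each column of $J$.
For the free coextensions in (b) we take $I$ to be empty and $J$ to be the set of all columns.
In (c), $I$ is $A_{u(j)}$, and $J$ consists of the columns other than $B_{v(j)}$ and the tip of $Y_{j}$.
In both steps $J$ contains $K_{1}$.

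Now repeat the construction, but remove $K_{1}$ from $J$ whenever the new row is in $R_{1}$.
Let $\Phi$ be the resulting matrix, and let $Q_{\mcal{A}}$ be the matroid it represents.
This is a gammoid, by Proposition~\ref{closure}.
The rows $a_{4},\ldots,a_{s-1}$ of $\Phi$ vanish on $K_{1}$.
If $b_{j}$ is in $R_{1}$, then $4\leq u(j)\leq s-4$, so $A_{u(j)}\subseteq\{a_{4},\ldots,a_{s-1}\}$, and the row $b_{j}$ also vanishes on $K_{1}$.
Therefore (B1) holds.

The matrices $\Phi$ and $\Phi'$ agree in the columns $K_{0}$, and in the rows $A_{0}\cup b_{0}$.
Any other position in a row of $R_{0}$ has the form $(b_{j},k)$, where $0<j<q$ and $k\in K_{1}$.
In both matrices, the entry in this position is the sum of an indeterminate that occurs nowhere else and a polynomial in other indeterminates.
So a change of variables takes $\Phi'[R_{0},K]$ to $\Phi[R_{0},K]$.
Hence $Q_{\mcal{A}}$ and $Q'$ have the same marginal non-bases.
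Claim~\ref{paving} now identifies these sets, and shows that (B2) holds.
\end{proof}

\section{Excluded minors}

The next lemma is an algebraic version of the obstruction in \cite{BW23}.
Its proof is in the spirit of Ingleton and Main \cite{IM75}, and of Dress and Lov\'{a}sz \cite{DL87}.

\begin{lemma}
\label{algebraic}
Let $M$ be a matroid on $R\cup K$ in which $X_{2}$ is a basis, and every other member of \mcal{Z} is a circuit-hyperplane.
Then $M$ is not algebraic.
\end{lemma}

\begin{proof}
Assume that $M$ is algebraic over \mbb{F}, and regard its elements as lying in an algebraically closed extension of \mbb{F}.
For $Z\subseteq E(M)$, let $\mbb{F}_{Z}$ be the algebraic closure of $\mbb{F}(Z)$ in this extension.
Consider the sequence
\[
C_{2}\subseteq X_{3}\supseteq C_{3}\subseteq\cdots\subseteq X_{p}=Y_{0}\supseteq D_{1}\subseteq Y_{1}\supseteq\cdots\supseteq D_{q}\subseteq Y_{q}=X_{1}\supseteq C_{1}.
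\]
If $Z$ is one of its terms, then either $Z\cup\{x,y\}$ is a circuit, or $Z$ is a hyperplane that avoids $x$ and $y$.
In both cases $r(Z\cup\{x,y\})=r(Z)+1$.
So the polynomials over $\mbb{F}_{Z}$ in two variables that vanish at $(x,y)$ form a prime ideal of height one.
This ideal is generated by an irreducible polynomial, $f_{Z}$, which is unique once we insist that its lexicographically leading coefficient is one.

Let $Z\subseteq Z'$ be consecutive terms.
Since $\mbb{F}_{Z}$ is algebraically closed, $f_{Z}$ remains irreducible over $\mbb{F}_{Z'}$, and therefore $f_{Z}=f_{Z'}$.
It follows that $f_{C_{1}}=f_{C_{2}}$.
Any coefficient, $z$, of this polynomial is in $\mbb{F}_{C_{1}}\cap\mbb{F}_{C_{2}}$.
As $C_{1}\cup C_{2}=X_{2}$ is independent, submodularity shows that the transcendence degree of $(C_{1}\cap C_{2})\cup z$ over \mbb{F} is at most
\[
|C_{1}|+|C_{2}|-|C_{1}\cup C_{2}|=|C_{1}\cap C_{2}|.
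\]
Thus $z$ is in $\mbb{F}_{C_{1}\cap C_{2}}$.
So $x$ and $y$ satisfy a non-zero polynomial over this field, and $(C_{1}\cap C_{2})\cup\{x,y\}$ is dependent.
This is impossible, as it is a proper subset of the circuit $C_{1}\cup\{x,y\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{distance}}]
Add a loop to $N$, if necessary, to make its corank odd, and then add coloops until there are $n-46$ elements.
By Proposition~\ref{blur}, the resulting matroid is a minor of some $N'\in\mcal{M}$ in which all pairs of order at most $11$ are linked.
Moreover $N'$ has $n-24$ elements, its rank is at least $11$, and its corank is even.
So we can choose $p\geq 4$, $s\geq 8$, and $\ell\in\{5,6\}$ such that $r(N')=2s+\ell-11$ and $r^{*}(N')=2p-8$.
We identify the rows and columns of $N'$ with the sets $R_{1}$ and $K_{1}$ in Definition~\ref{ring}.
Then $|R\cup K|=n$.

Whenever \mcal{A} is empty or is a set of two links, let $M_{\mcal{A}}=N'*Q_{\mcal{A}}$, where $Q_{\mcal{A}}$ is the border from Lemma~\ref{gammoid}.
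Each $M_{\mcal{A}}$ is in \mcal{M}.
By Lemma~\ref{border}(i), its marginal non-bases are the members of $\mcal{Z}-\mcal{A}$, and by Lemma~\ref{border}(ii), its other non-bases do not depend on \mcal{A}.
By (B2) and Lemma~\ref{border}(iii), every set adjacent to a member of \mcal{Z} is a basis of $M_{\emptyset}$.
So the members of \mcal{Z} are circuit-hyperplanes of $M_{\emptyset}$, and $M_{\mcal{A}}$ is obtained by relaxing those in \mcal{A}.

Let $M$ be obtained from $M_{\emptyset}$ by relaxing $X_{2}$.
Then $M$ is not in \mcal{M}, by Lemma~\ref{algebraic}.
If $I\subseteq R_{1}$ and $J\subseteq K_{1}$, then $\pos{I}{J}\ne X_{2}$, and (B1) implies that $(I,J)$ is linked in $M$ if and only if it is linked in $N'$.
Hence $M/R_{0}\ba K_{0}=N'$, so $M$ has an $N$-minor.

For each link $Z$, there is a matroid $M^{Z}\in\mcal{M}$ whose rank function differs from that of $M$ only on $Z$.
Indeed, we take $M_{\emptyset}$ if $Z=X_{2}$, and $M_{\{X_{2},Z\}}$ otherwise.
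Let $e$ be an element of $M$.
By Proposition~\ref{cover}, there are links $Z$ and $Z'$ with $e\in Z$ and $e\notin Z'$.
Then $M\ba e=M^{Z}\ba e$ and $M/e=M^{Z'}/e$.
Both of these are in \mcal{M}, so $M$ is an excluded minor.
\end{proof}

An excluded minor has only polynomially many minors at any fixed distance.
To overcome this polynomial factor we count Venn diagrams, as is done in \cite{MNW19}.

\begin{proof}[Proof of Theorem~\textup{\ref{shift}}]
A \emph{marked matroid} is an $(n+6)$-element member of \mcal{M}, together with a sequence $e_{1},\ldots,e_{6}$ of distinct elements.
Isomorphisms of marked matroids must respect this sequence.
Set $h=\lceil n/2\rceil$.
Every $n$-element matroid has rank or corank at least $h$.
Assume first that at least $m_{n}/2$ of the $n$-element members of \mcal{M} have rank at least $h$.

Let $N$ be such a member, and let $S$ be an independent set of size $h$.
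Let $\psi$ be a function from the subsets of $\{1,\ldots,6\}$ to the non-negative integers, whose values sum to $h$.
Choose subsets $F_{1},\ldots,F_{6}$ of $S$ such that, for each $I$, exactly $\psi(I)$ elements $f\in S$ satisfy $\{i\colon f\in F_{i}\}=I$.
Form a marked matroid by making a principal extension by $e_{i}$ on $F_{i}$ for each $i$.

This marked matroid determines $N$, since we can delete the marked elements.
It also determines the closure of $F_{i}$ in $N$, which is the smallest flat of $N$ that spans $e_{i}$.
The rank of a union of these flats is the size of the corresponding union of the sets $F_{i}$.
These sizes and $h$ determine $\psi$, by inclusion--exclusion.
So the number of non-isomorphic marked matroids is at least
\[
\frac{m_{n}}{2}\binom{h+63}{63}.
\]
If instead at least $m_{n}/2$ members have corank at least $h$, then we reach the same bound by using principal coextensions.

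By Theorem~\ref{distance}, every marked matroid arises from an $(n+53)$-element excluded minor by deleting or contracting $47$ elements, and then marking six.
Therefore
\[
x_{n+53}\,(2(n+53))^{47}(n+6)^{6}\geq\frac{m_{n}}{2}\binom{h+63}{63},
\]
and $x_{n+53}/m_{n}$ is at least $\Omega(n^{10})$.

Now assume that every member of \mcal{M} is representable.
We can take $\varepsilon<1$.
Nelson \cite[Theorem 1.1]{Nel18} proved that there are at most $2^{n^{3}/4}$ representable matroids on $\{1,\ldots,n\}$ when $n\geq 12$.
As \mcal{M} is closed under adding coloops, $m_{n}$ is non-decreasing, and $m_{1}=2$.
So $1\leq\log_{2}m_{n}\leq t^{3}/4$ whenever $1\leq n\leq t$ and $t\geq 12$.
If $n$ is large and $x_{n}<m_{n}^{1-\varepsilon}$, then the first part of the theorem gives
\[
\log_{2}m_{n-53}<(1-\varepsilon)\log_{2}m_{n}.
\]
In each residue class modulo $53$, this can hold for only $O(\log t)$ integers $n\leq t$.
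\end{proof}

Our excluded minors are not representable over any field, so the next question remains open.

\begin{problem}
Is there a constant $c$ such that every real-representable matroid can be obtained by removing at most $c$ elements from a complex-representable excluded minor for real-representability?
\end{problem}

\section{Sparse paving matroids}

To prove Theorem~\ref{wqo}, we encode binary words as sparse paving matroids.
A \emph{factor} of a word is a block of consecutive letters.
The use of uniformly recurrent words to build well-quasi-ordered classes goes back to Pouzet \cite{Pou78}.
It is also well known that such words can have exponentially many factors \cite{Gri73}.
We need many squares of every large even length, so we give a construction.

\begin{lemma}
\label{words}
There is a set \mcal{L} of binary words, closed under taking factors, such that:
\begin{enumerate}[label=\textup{(\roman*)}]
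\item the word $11$ is not in \mcal{L},
\item each word in \mcal{L} is a factor of every sufficiently long word in \mcal{L}, and
\item for all large $n$, at least $1.45^{n}$ words $w$ of length $n$ satisfy $ww\in\mcal{L}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix real numbers $1.5=\lambda_{0}>\lambda_{1}>\cdots$, all greater than $1.45$.
If \mcal{B} is a set of words, then $\mcal{B}^{*}$ is the set of concatenations of words in \mcal{B}.
We construct finite sets $\mcal{B}_{i}$ and positive integers $n_{0}<n_{1}<\cdots$ such that $\mcal{B}_{i}^{*}$ contains at least $\lambda_{i}^{n}$ words of each length $n\geq n_{i}$.
Let $\mcal{B}_{0}=\{0,01\}$.
The words in $\mcal{B}_{0}^{*}$ are counted by Fibonacci numbers, so $n_{0}$ exists.

Given $\mcal{B}_{i}$, let $z_{i}$ be a concatenation of all its members.
Choose $n_{i+1}\geq n_{i}+|z_{i}|$ so that $\lambda_{i}^{n-|z_{i}|}\geq\lambda_{i+1}^{n}$ for all $n\geq n_{i+1}$.
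Let $\mcal{B}_{i+1}$ consist of the words $z_{i}w$ of length at most $3n_{i+1}$, where $w\in\mcal{B}_{i}^{*}$.
Then $\mcal{B}_{i+1}$ contains at least $\lambda_{i+1}^{n}$ words of each length $n$ between $n_{i+1}$ and $3n_{i+1}$.
Every larger integer is a sum of such lengths, so $\mcal{B}_{i+1}^{*}$ has the required property.

Let \mcal{L} be the set of factors of words in $\bigcup_{i}\mcal{B}_{i}$.
Every $\mcal{B}_{i}$ is contained in $\mcal{B}_{0}^{*}$, so (i) holds.
A factor of a word in $\mcal{B}_{i}$ is a factor of $z_{i}$, and hence of every word in $\mcal{B}_{i+1}$.
Any word in \mcal{L} of length at least $6n_{i+1}$ is a factor of a word in $\mcal{B}_{i+1}^{*}$, so it contains a member of $\mcal{B}_{i+1}$.
This proves (ii).
If $n_{i}\leq n<n_{i+1}$ and $w\in\mcal{B}_{i}^{*}$ has length $n$, then $z_{i}ww$ is in $\mcal{B}_{i+1}$.
This proves (iii).
\end{proof}

\begin{definition}
Let $u=u_{0}\cdots u_{k}$ be a non-empty word in \mcal{L}, and let $r$ and $c$ be integers that are at least $\max\{k,1\}$.
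For $0\leq i\leq k$, let $H_{i}=\{i+1,\ldots,i+r\}$.
We define $P(u,r,c)$ to be the rank-$r$ sparse paving matroid on $\{1,\ldots,r+c\}$ whose circuit-hyperplanes are the sets $H_{i}$ with $u_{i}=1$.
Let \mcal{W} consist of the uniform matroids, and the matroids isomorphic to some $P(u,r,c)$.
\end{definition}

The matroid $P(u,r,c)$ exists because $|H_{i}-H_{j}|=|i-j|$, so no two of the chosen sets are adjacent.

\begin{lemma}
\label{class}
The class \mcal{W} is minor-closed and well-quasi-ordered, and the number of its $n$-element members is at most $O(n2^{n/2})$.
\end{lemma}

\begin{proof}
Let $e$ be an element of $P=P(u,r,c)$.
If $c\geq 2$, then the non-bases of $P\ba e$ are those of $P$ that avoid $e$.
If $r\geq 2$, then the non-bases of $P/e$ are obtained by removing $e$ from those that contain it.
The indices $i$ with $e\in H_{i}$ form an initial or final segment of $\{0,\ldots,k\}$, possibly empty, and the same is true of the other indices.
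So in these cases $P\ba e$ and $P/e$ are uniform, or are isomorphic to $P(u',r,c-1)$ or $P(u',r-1,c)$, where $u'$ is a factor of $u$.
If $c=1$, then $P\ba e$ is either free or equal to $P/e$.
The dual statement holds if $r=1$, and if $r=c=1$, then both minors are uniform.
Hence \mcal{W} is minor-closed.

Let $u'=u'_{0}\cdots u'_{k'}$ be a factor of $u$, and assume that $r'\leq r$ and $c'-k'\leq c-k$.
We claim that $P(u',r',c')$, when it is defined, is isomorphic to a minor of $P(u,r,c)$.
Deleting the element $1$ removes the first letter of $u$, and deleting $r+k$ removes the last.
After $k-k'$ such deletions we reach $P(u',r,c-k+k')$.
Now we contract elements that are in all the remaining sets $H_{i}$, and delete elements that are in none, until we reach $P(u',r',c')$.

By Lemma~\ref{words}(ii), \mcal{L} is well-quasi-ordered by the factor relation.
So the triples $(u,r,c-k)$ lie in a product of three well-quasi-orders, and the matroids $P(u,r,c)$ are well-quasi-ordered.
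The uniform matroids are also well-quasi-ordered, and therefore so is \mcal{W}.

Finally, if $r+c=n$, then $k\leq n/2$.
So there are at most $2^{n/2+2}$ choices for $u$, and at most $n$ for $r$.
There are $n+1$ uniform matroids with $n$ elements.
\end{proof}

The excluded minors come from cyclic words.
Matroids of this type occur as sparse paving positroids; see \cite{MN25}.

\begin{proof}[Proof of Theorem~\textup{\ref{wqo}}]
By Lemma~\ref{class}, it suffices to show that \mcal{W} is strongly fractal.
Let $n$ be large, and set $r=\lfloor n/2\rfloor$.
For $i\in\mbb{Z}_{n}$, let $H_{i}$ be the subset $\{i+1,\ldots,i+r\}$ of $\mbb{Z}_{n}$.
Then $|H_{i}-H_{j}|$ is the cyclic distance between $i$ and $j$.
Let $w=w_{0}\cdots w_{n-1}$ satisfy $ww\in\mcal{L}$.
By Lemma~\ref{words}(i), the sets $H_{i}$ with $w_{i}=1$ are the circuit-hyperplanes of a rank-$r$ sparse paving matroid, $M(w)$, on $\mbb{Z}_{n}$.

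An element $e$ lies in $r$ cyclically consecutive sets $H_{i}$, and avoids the other $n-r$.
So $M(w)/e$ is isomorphic to $P(u,r-1,n-r)$, and $M(w)\ba e$ is isomorphic to $P(u',r,n-r-1)$, where $u$ and $u'$ are factors of $ww$ with lengths $r$ and $n-r$.
Hence $M(w)$ is either a member of \mcal{W} or an excluded minor.

An isomorphism from $M(w)$ to $M(w')$ induces a bijection from $\{i\colon w_{i}=1\}$ to $\{i\colon w'_{i}=1\}$ that preserves cyclic distance.
If these sets are non-empty, then we can rotate both words so that $0$ is taken to $0$.
Now each $i$ is taken to $i$ or $-i$.
If $i$ is taken to $i$ and $j$ is taken to $-j$, then $i-j=\pm(i+j)$ in $\mbb{Z}_{n}$, so $i=-i$ or $j=-j$.
Therefore the bijection agrees with the identity or with negation.
It follows that at most $2n$ words give rise to any one isomorphism class.

By Lemma~\ref{words}(iii), we now have $m_{n}+x_{n}\geq 1.45^{n}/(2n)$.
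So Lemma~\ref{class} shows that
\[
1-\Gamma_{\mcal{W}}(n)=\frac{m_{n}}{m_{n}+x_{n}}
\]
is at most $O(n^{2}(\sqrt{2}/1.45)^{n})$, which tends to zero.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{anyset}}]
Let \mcal{M} be the class of matroids $M$ such that every minor of $M$ whose size is in $S$ belongs to \mcal{W}.
This class is minor-closed and contains \mcal{W}.
If $n\notin S$, then an $n$-element matroid is in \mcal{M} whenever its proper minors are, so $\Gamma_{\mcal{M}}(n)=0$.
If $n\in S$, then \mcal{M} and \mcal{W} have the same $n$-element members, and every $n$-element excluded minor for \mcal{W} is an excluded minor for \mcal{M}.
Thus $\Gamma_{\mcal{M}}(n)\geq\Gamma_{\mcal{W}}(n)$ for all $n\in S$, and $\Gamma_{\mcal{W}}(n)$ tends to one.
\end{proof}

\end{document}
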